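# A short proof of the global $L^p$ estimates for degenerate Ornstein–Uhlenbeck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global $L^p$ estimates of Bramanti, Cupini, Lanconelli and Priola for degenerate Ornstein–Uhlenbeck operators with uniformly continuous coefficients. Besides Itô's formula, it uses two classical results: the Burkholder–Davis–Gundy inequality and M. Riesz's theorem for the Hilbert transform on the line. It needs no kernel estimates, group structure, quasidistance or covering lemma, and it works for an arbitrary drift matrix.

## 1. Introduction

### The theorem

Let $1\le m\le N$ and let $B=(b_{ij})$ be a real $N\times N$ matrix. Consider

$$
\mathcal A=\sum_{i,j=1}^m a_{ij}(x)\,\partial_i\partial_j+\sum_{i,j=1}^N b_{ij}x_i\partial_j,
\qquad
L=\sum_{i,j=1}^m a_{ij}(x,t)\,\partial_i\partial_j+\sum_{i,j=1}^N b_{ij}x_i\partial_j-\partial_t .
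$$

The matrix $a=(a_{ij})$ is symmetric and continuous, and is independent of $t$ in the case of $\mathcal A$. We assume

$$
\Lambda^{-1}I\le a\le\Lambda I,\qquad |a_{ij}(x,t)-a_{ij}(x',t)|\le\omega(|x-x'|), \tag{1}
$$

where $\omega$ is nondecreasing and $\omega(0+)=0$.

**Theorem.** *Let $1<p<\infty$ and assume (1).*

**(a)** *There is $c=c(p,N,m,B,\Lambda,\omega)$ such that, for all $u\in C_c^\infty(\mathbb R^N)$,*

$$
\sum_{i,j=1}^m\|\partial_i\partial_ju\|_{L^p(\mathbb R^N)}+\Big\|\sum_{i,j=1}^Nb_{ij}x_i\partial_ju\Big\|_{L^p(\mathbb R^N)}\le c\big(\|\mathcal Au\|_{L^p(\mathbb R^N)}+\|u\|_{L^p(\mathbb R^N)}\big).
$$

**(b)** *Let $T>0$ and $\Sigma=\mathbb R^N\times[0,T]$. There is $c=c(p,N,m,B,\Lambda,\omega,T)$ such that, for all $u\in C_c^\infty(\mathbb R^{N+1})$ with $u(\cdot,0)=0$,*

$$
\sum_{i,j=1}^m\|\partial_i\partial_ju\|_{L^p(\Sigma)}\le c\big(\|Lu\|_{L^p(\Sigma)}+\|u\|_{L^p(\Sigma)}\big).
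$$

Part (a) contains the main result of Bramanti, Cupini, Lanconelli and Priola [2, Theorem 1.1], where $m$ is called $p_0$. After a translation in time, part (b) contains their strip estimate [2, Theorem 3.1]. In [2], $B$ has a block structure ensuring hypoellipticity, and the strip is thin. Neither restriction is needed here.

### Previous proofs

The constant-coefficient case was proved in [1]. The arguments of [1, 2] use a Lie group on $\mathbb R^{N+1}$, a local quasidistance, and size, smoothness and cancellation estimates for the fundamental solution. They then apply a singular integral theorem for nondoubling spaces [4] and a covering lemma. A mistake in [2] was later corrected in the erratum [3]. We prove the theorem as originally stated and use no result from these papers.

Later work includes the following.

- Menozzi [5] obtained Calderón–Zygmund estimates for a class that includes nonlinear drifts, with coefficients uniformly continuous in space and measurable in time.
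- For coefficients independent of $x$ and homogeneous drifts, the most direct proofs I know start from an $L^2$ estimate and extrapolate on a space of homogeneous type. Chen and Zhang [6] use the Fefferman–Stein theorem. Huang, Menozzi and Priola [7] verify a Hörmander condition and use the Coifman–Weiss theorem. The recent treatments of the kinetic case by Auscher and Niebel [8] and by Hirao [9] also rest on kernel estimates.
- Coefficients that are VMO in space were treated by Dong and Yastrzhembskiy [10] for the kinetic drift, and by Biagi and Bramanti [11] for homogeneous drifts. Both use sharp maximal function estimates in the intrinsic geometry.
- Marino, Menozzi and Priola [12] showed probabilistically that the estimates are stable under time-dependent second-order perturbations. They take the estimate of [1] as an input.

### What is new

The contribution is the proof, and specifically the proof of Proposition 4, which replaces all the singular integral analysis in the intrinsic geometry.

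Once the drift is removed, the directions of differentiation depend on time through a matrix exponential. A second derivative in the directions at time $t$ is therefore controlled by an average, over $r\in(s,t)$, of second derivatives in the directions at time $r$. We split the evolution from $s$ to $t$ at time $r$ and put one derivative on each half. The two halves are the integrands of a backward and a forward martingale along the same path. The factor $1/(t-s)$ from the average is the kernel of the Hilbert transform.

The argument also gives a dimension-free constant for nilpotent drifts (Section 5). We do not recover the weak $(1,1)$, VMO or fractional regularity results of the papers above.

Several ingredients are borrowed. The removal of the drift is standard [13, 12]. Martingales started from Lebesgue measure were used for singular integrals by Gundy and Varopoulos [14] and, for the heat semigroup, by Bañuelos and Méndez-Hernández [15]. The joint use of forward and backward martingales is familiar from Lyons and Zheng [16]. Localization by integrating over translates of a cutoff follows Krylov [17].

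### Notation and the two quoted results

Functions are real-valued; the complex case follows by taking real and imaginary parts. We write $v_t=v(\cdot,t)$, so this subscript does not denote a derivative. For matrices, $S:Q=\sum S_{ij}Q_{ij}$ and $|S|=(S:S)^{1/2}$, while $\|S\|_{\rm op}$ is the operator norm. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

**(BDG)** *If $W$ is a Brownian motion in $\mathbb R^m$ and $\phi$ is a bounded, continuous, adapted $\mathbb R^m$-valued process, then*

$$
\mathbb E\Big(\int_0^t|\phi_r|^2dr\Big)^{p/2}\le\beta_p^p\;\mathbb E\Big|\int_0^t\phi_r\cdot dW_r\Big|^p,
$$

*where $\beta_p$ depends only on $p$.* This is the Burkholder–Davis–Gundy inequality combined with Doob's inequality [18, Chapter IV, §4].

**(R)** *The Hilbert transform $\mathcal HF(t)=\mathrm{p.v.}\int_{\mathbb R}\frac{F(s)}{t-s}\,ds$ is bounded on $L^p(\mathbb R;L^2(\mathbb R))$.* We call its norm $\alpha_p$. This is M. Riesz's theorem, together with the Marcinkiewicz–Zygmund theorem that a bounded linear operator on $L^p$ extends to Hilbert-space-valued functions [19, Chapter 5].

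## 2. Removing the drift

Put $M=B^\top$. Let $\Gamma_t$ be the $N\times m$ matrix with columns $\gamma_i(t)=e^{tM}e_i$, $1\le i\le m$. For a function $h$ on $\mathbb R^N$, set

$$
D_th=\Gamma_t^\top\nabla h,\qquad D_t^2h=\Gamma_t^\top(\nabla^2h)\,\Gamma_t .
$$

For fixed $t$, these are differential operators with constant coefficients. For a function $v(y,t)$, we write $Dv$ and $D^2v$ for the functions $D_tv_t(y)$ and $D_t^2v_t(y)$.

Given $u$ as in part (b), define

$$
v(y,t)=u(e^{-tM}y,t),\qquad \tilde a(y,t)=a(e^{-tM}y,t).
$$

Then $v\in C_c^\infty(\mathbb R^{N+1})$ and $v_0=0$. At $y=e^{tM}x$, the chain rule gives

$$
(\partial_i\partial_ju)_{i,j\le m}=D^2v,\qquad \sum_{i,j} b_{ij}x_i\partial_ju=My\cdot\nabla v,\qquad \partial_tu=\partial_tv+My\cdot\nabla v .
$$

Hence $Lu=\tilde a:D^2v-\partial_tv$. The Jacobian $e^{t\operatorname{tr}B}$ is bounded above and below on $[0,T]$. So part (b) reduces to

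$$
\|D^2v\|_{L^p(\Sigma)}\le c\big(\|\partial_tv-\tilde a:D^2v\|_{L^p(\Sigma)}+\|v\|_{L^p(\Sigma)}\big). \tag{2}
$$

## 3. Coefficients depending only on time

In this section, $a(t)$ is a continuous symmetric $m\times m$ matrix function on $[0,T]$ with $a(t)\ge\Lambda^{-1}I$.

The first lemma is the only place in this section where the form of $\Gamma_t$ matters.

**Lemma 1.** *There is $K=K(B,T)$ with the following property. For all constant matrices $S\in\mathbb R^{m\times m}$ and $Q\in\mathbb R^{N\times N}$, the function $q(r)=S:(\Gamma_r^\top Q\,\Gamma_r)$ satisfies*

$$
|q(t)|\le\frac K{t-s}\int_s^t|q(r)|\,dr\qquad(0\le s<t\le T).
$$

*Proof.* The number $q(r)$ is a fixed linear functional of $e^{rM^\top}Qe^{rM}=e^{r\mathcal M}Q$, where $\mathcal MQ=M^\top Q+QM$. The Cayley–Hamilton theorem for $\mathcal M$ gives $q^{(n)}=\sum_{k<n}c_kq^{(k)}$, with $n=N^2$ and coefficients $c_k$ depending only on $B$. Thus, with $\delta=t-s$, the function $\varphi(\theta)=q(t+\delta\theta)$ solves

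$$
\varphi^{(n)}=\sum_{k<n}c_k\,\delta^{n-k}\varphi^{(k)} .
$$

For $\delta\in[0,T]$ and a unit vector $\zeta\in\mathbb R^n$, let $\varphi_{\delta,\zeta}$ be the solution of this equation with Cauchy data $\zeta$ at $0$. The integral $\int_{-1}^0|\varphi_{\delta,\zeta}|$ is continuous in $(\delta,\zeta)$, and it is positive because $\zeta\ne0$. By compactness it has a positive minimum $1/K$. By linearity, every solution satisfies $|\varphi(0)|\le K\int_{-1}^0|\varphi|$, which is the claim. ∎

**Lemma 2.** *For bounded measurable $F,G\ge0$ on $[0,T]^2$,*

$$
\iiint_{0<s<r<t<T}\frac{F(s,r)\,G(t,r)}{t-s}\,ds\,dr\,dt
\le\alpha_p\Big(\int_0^T\|F(s,\cdot)\|_{L^2(s,T)}^p\,ds\Big)^{1/p}\Big(\int_0^T\|G(t,\cdot)\|_{L^2(0,t)}^{p'}\,dt\Big)^{1/p'} .
$$

*Proof.* Set $F(s,r)=0$ unless $0<s<r<T$, and $G(t,r)=0$ unless $0<r<t<T$. This changes neither side. The left side is now

$$
\iint\mathcal H[F(\cdot,r)](t)\,G(t,r)\,dr\,dt.
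$$

Apply Cauchy–Schwarz in $r$, Hölder's inequality in $t$, and (R). ∎

For $0\le s\le t\le T$, let $P_{s,t}=P_{t,s}$ be the Fourier multiplier on $\mathbb R^N$ with symbol

$$
\exp\Big(-\int_s^t\Gamma_r^\top\xi\cdot a(r)\,\Gamma_r^\top\xi\;dr\Big).
$$

These operators preserve the Schwartz class, are symmetric on $L^2$, and commute with derivatives. They satisfy $P_{s,t}=P_{r,t}P_{s,r}$ for $s\le r\le t$. Let $W$ be a Brownian motion in $\mathbb R^m$, and put

$$
Z_t=\int_0^t\Gamma_r\sqrt{2a(r)}\,dW_r .
$$

**Lemma 3.** *Let $h\in C_c^\infty(\mathbb R^N)$ and $t\in[0,T]$. Let $J$ be either $[0,t]$ or $[t,T]$. Then*

$$
\Big[\,\mathbb E\int_{\mathbb R^N}\Big(\int_J|D_rP_{r,t}h(y+Z_r)|^2\,dr\Big)^{p/2}dy\Big]^{1/p}\le\sqrt{2\Lambda}\,\beta_p\,\|h\|_{L^p(\mathbb R^N)} .
$$

*Proof.* First let $J=[0,t]$. For $r\in J$, the function $w_r=P_{r,t}h$ is $C^1$ in $r$ and smooth in $y$, with bounded derivatives. It solves $\partial_rw_r+a(r):D_r^2w_r=0$. Itô's formula therefore gives

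$$
h(y+Z_t)-P_{0,t}h(y)=\int_0^t\sqrt{2a(r)}\,D_rP_{r,t}h(y+Z_r)\cdot dW_r .
$$

In particular $P_{0,t}h(y)=\mathbb E\,h(y+Z_t)$. By translation invariance of Lebesgue measure, the left side has norm at most $2\|h\|_{L^p}$ in $L^p(dy\otimes d\mathbb P)$. Apply (BDG) for each $y$, use $|\sqrt{2a(r)}\,\xi|\ge\sqrt{2/\Lambda}\,|\xi|$, and integrate in $y$. This proves the first case.

That argument used only the continuity of $\Gamma$ and $a$ and the lower bound on $a$. It therefore applies to the reversed data $\Gamma_{T-r}$ and $a(T-r)$, with the Brownian motion $W_{T-r}-W_T$ and the terminal time $T-t$. Since the integrand defining $Z$ is deterministic, the process associated with these data is $Z_{T-r}-Z_T$.

After the substitution $r\mapsto T-r$, we obtain the claim for $J=[t,T]$ with $y+Z_r-Z_T$ in place of $y+Z_r$. For each sample path, the translation $y\mapsto y+Z_T$ in the $dy$ integral removes $Z_T$. ∎

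We can now prove the central estimate.

**Proposition 4.** *Let $v\in C_c^\infty(\mathbb R^{N+1})$ with $v_0=0$, and put $f=\partial_tv-a(t):D^2v$. For every constant $m\times m$ matrix $S$,*

$$
\|S:D^2v\|_{L^p(\Sigma)}\le C_p\,K\Lambda\,\|S\|_{\rm op}\,\|f\|_{L^p(\Sigma)},\qquad C_p=2\alpha_p\beta_p\beta_{p'} .
$$

*Proof.* We may assume $\|S\|_{\rm op}=1$. Taking the Fourier transform in $y$ gives Duhamel's formula

$$
v_t=\int_0^tP_{s,t}f_s\,ds.
$$

The functions $P_{s,t}f_s$ form a bounded set in the Schwartz class, so we may differentiate under the integral. For $g\in C_c^\infty(\mathbb R^{N+1})$ we obtain

$$
\int_\Sigma g\;S:D^2v\;dy\,dt=\iint_{0<s<t<T}q_{s,t}(t)\,ds\,dt,
\qquad
q_{s,t}(r):=\int_{\mathbb R^N}g_t\;S:D_r^2P_{s,t}f_s\;dy .
$$

For fixed $s$ and $t$, the function $q_{s,t}$ has the form in Lemma 1, with $Q=\int g_t\,\nabla^2P_{s,t}f_s\,dy$. Hence

$$
\Big|\int_\Sigma g\;S:D^2v\;dy\,dt\Big|\le K\iiint_{0<s<r<t<T}\frac{|q_{s,t}(r)|}{t-s}\,ds\,dr\,dt. \tag{3}
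$$

For $s<r<t$, write $P_{s,t}=P_{r,t}P_{s,r}$. Move $P_{r,t}$ and one derivative onto $g_t$:

$$
q_{s,t}(r)=-\int_{\mathbb R^N}(D_rP_{r,t}g_t)\cdot S\,(D_rP_{s,r}f_s)\,dy .
$$

This integral is unchanged if $y$ is replaced by $y+Z_r$. Therefore

$$
|q_{s,t}(r)|\le\mathbb E\int_{\mathbb R^N}F(s,r)\,G(t,r)\,dy,
$$

where

$$
F(s,r)=|D_rP_{s,r}f_s(y+Z_r)|,\qquad G(t,r)=|D_rP_{r,t}g_t(y+Z_r)| .
$$

Insert this bound in (3). Apply Lemma 2 for each $y$ and each sample path, and then Hölder's inequality with respect to $dy\otimes d\mathbb P$. The right side of (3) is at most

$$
K\alpha_p\Big(\int_0^T\mathbb E\!\int\|F(s,\cdot)\|_{L^2(s,T)}^p\,dy\,ds\Big)^{1/p}\Big(\int_0^T\mathbb E\!\int\|G(t,\cdot)\|_{L^2(0,t)}^{p'}\,dy\,dt\Big)^{1/p'} .
$$

Apply Lemma 3 to $f_s$ on $[s,T]$ with exponent $p$, and to $g_t$ on $[0,t]$ with exponent $p'$. The last expression is then at most

$$
K\alpha_p\cdot\sqrt{2\Lambda}\,\beta_p\|f\|_{L^p(\Sigma)}\cdot\sqrt{2\Lambda}\,\beta_{p'}\|g\|_{L^{p'}(\Sigma)} .
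$$

The proposition follows by duality. ∎

Letting $S$ run over the matrix units, we get

$$
\|D^2v\|_{L^p(\Sigma)}\le C_0\,\|\partial_tv-a(t):D^2v\|_{L^p(\Sigma)},\qquad C_0=m^2C_pK\Lambda. \tag{4}
$$

The constant $C_0$ does not depend on the modulus of continuity of $a(t)$.

## 4. Proof of the Theorem

**Part (b).** We prove (2). Write $\|\cdot\|$ for the norm of $L^p(\Sigma)$, and put

$$
f=\partial_tv-\tilde a:D^2v,\qquad \kappa=\max_{0\le t\le T}\|e^{-tM}\|_{\rm op}.
$$

Choose $\rho>0$ such that $C_0\,m\,\omega(\kappa\rho)\le\frac12$. By (1),

$$
C_0\,|\tilde a(y,t)-\tilde a(z,t)|\le\tfrac12\qquad(|y-z|\le\rho,\ 0\le t\le T). \tag{5}
$$

Fix $\eta\in C_c^\infty(\{|y|<\rho\})$ with $\int|\eta|^p\,dy=1$, and set $\eta^z(y)=\eta(y-z)$ for $z\in\mathbb R^N$. Below, $C$ denotes constants depending only on $p,N,m,B,\Lambda,\omega,T$. The product rule gives

$$
D^2(\eta^zv)=\eta^zD^2v+R^z,\qquad |R^z|\le C\,\mathbf 1_{\{|y-z|<\rho\}}\big(|Dv|+|v|\big).
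$$

Since $\eta^z$ is independent of $t$,

$$
\partial_t(\eta^zv)-\tilde a(z,t):D^2(\eta^zv)=\eta^zf+\big(\tilde a(y,t)-\tilde a(z,t)\big):\eta^zD^2v-\tilde a(z,t):R^z .
$$

Apply (4) to $\eta^zv$ with the coefficient $t\mapsto\tilde a(z,t)$, and use (5):

$$
\|\eta^zD^2v\|\le C_0\|\eta^zf\|+\tfrac12\|\eta^zD^2v\|+C\|R^z\| .
$$

Absorb the middle term, raise to the power $p$, and integrate over $z\in\mathbb R^N$. Since $\int|\eta^z(y)|^p\,dz=1$ for every $y$, this gives

$$
\|D^2v\|\le C\big(\|f\|+\|Dv\|+\|v\|\big). \tag{6}
$$

It remains to remove $\|Dv\|$. For $\varepsilon>0$, Taylor's formula reads

$$
v(y+\varepsilon\gamma_i(t),t)-v(y,t)=\varepsilon\,(Dv)_i(y,t)+\int_0^\varepsilon(\varepsilon-\tau)\,(D^2v)_{ii}(y+\tau\gamma_i(t),t)\,d\tau .
$$

Hence $\|(Dv)_i\|\le\frac\varepsilon2\|D^2v\|+\frac2\varepsilon\|v\|$. Inserting this in (6) with $\varepsilon$ small proves (2), and so part (b).

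**Part (a).** Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(t)=t$ on $[0,1]$. Apply part (b), with $T=1$, to $U(x,t)=\psi(t)u(x)$. On $\Sigma$ we have $LU=t\,\mathcal Au-u$, so

$$
(p+1)^{-1/p}\sum_{i,j=1}^m\|\partial_i\partial_ju\|_{L^p(\mathbb R^N)}\le c\big(\|\mathcal Au\|_{L^p(\mathbb R^N)}+2\|u\|_{L^p(\mathbb R^N)}\big).
$$

The bound on the drift term follows from $\sum b_{ij}x_i\partial_ju=\mathcal Au-\sum a_{ij}\partial_i\partial_ju$ and $|a_{ij}|\le\Lambda$. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

**Freezing along trajectories.** In the original variables, Section 4 freezes the coefficients along the trajectory $t\mapsto e^{-tM}z$. This matters even when $a$ is independent of time.

Indeed, the intrinsic ball of [2] with centre $(x_0,t_0)$ and radius $\rho$ contains the points $(e^{-\tau M}x_0,t_0+\tau)$ for $|\tau|<\rho^2$. If $B\ne0$, its Euclidean diameter is therefore unbounded as $x_0$ varies. So Euclidean uniform continuity does not make the oscillation of $a$ on these balls uniformly small, as the proof of Proposition 3.2 in the September 2012 version of [2] requires. Inequality (5) compares values at equal times only and avoids this difficulty.

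**Measurable dependence on time.** Part (b) remains true if $a$ is only Borel measurable and satisfies (1). Extend $a$ by the identity matrix for $t\notin[0,T]$ and mollify in $t$. The resulting coefficients are continuous and satisfy (1) with the same $\Lambda$ and $\omega$. For fixed $u$, the estimate passes to the limit by dominated convergence.

**A dimension-free bound.** For the heat equation, dimension-free estimates are known; see Krylov and Priola [20]. Proposition 4 gives such estimates for nilpotent drifts.

**Corollary 5.** *Suppose that $B^{k+1}=0$ and that $a=a(t)\ge\Lambda^{-1}I$ is continuous. For every constant $m\times m$ matrix $S$ and every $u\in C_c^\infty(\mathbb R^{N+1})$,*

$$
\Big\|\sum_{i,j=1}^mS_{ij}\partial_i\partial_ju\Big\|_{L^p(\mathbb R^{N+1})}\le C_p\,(2k+1)^2\,\Lambda\,\|S\|_{\rm op}\,\|Lu\|_{L^p(\mathbb R^{N+1})},
$$

*where $C_p$ depends only on $p$.*

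*Proof.* The function $q$ of Lemma 1 is now a polynomial of degree at most $2k$. Let $\ell_n$ be the Legendre polynomials on $[s,t]$, normalized so that $|\ell_n|\le\ell_n(t)=1$. Expanding $q$ in this basis gives

$$
q(t)=\sum_{n=0}^{2k}\frac{2n+1}{t-s}\int_s^tq(r)\ell_n(r)\,dr .
$$

So Lemma 1 holds with $K=(2k+1)^2$ for every $T$. Since $\operatorname{tr}B=0$, the change of variables in Section 2 preserves Lebesgue measure. Translate time and choose $T$ so that $u$ is supported in $\mathbb R^N\times(0,T)$, and apply Proposition 4. ∎
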